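\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{hypo}{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lower classes in a random environment]{Lower classes of a random walk in an arbitrary one-dimensional random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a nearest-neighbour random walk in an i.i.d.\ random environment on $\Z$. In the recurrent case, its almost sure lower envelopes were found by Hu and Shi for potentials close to a Brownian motion, and in part by Singh for asymptotically stable potentials. We determine them for every law of the environment, recurrent or transient, with no uniform ellipticity, moment or domain of attraction hypothesis. A single moment condition on two ladder variables decides the lower class of $\max_{k\le n}X_k$. The liminf of $\max_{k\le n}|X_k|$ is the critical value of an integral involving two passage times of the potential. We deduce the answer, with exact constants, in the completely asymmetric stable case left open by Singh. We also show that a symmetric environment admits a Chung-type law if and only if its potential is partially attracted to the normal law.
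\end{abstract}

\bigskip
\noindent{\bf Key words.} Random environment, lower classes, integral test, ladder variables, stable process.

\medskip
\noindent{\bf MSC 2020.} 60K37, 60F15, 60G50, 60G52.

\section{Introduction}

Let $(\omega_x)_{x\in\Z}$ be i.i.d.\ random variables in $(0,1)$. Given $\omega$, let $P^x_\omega$ be the law of the Markov chain $X$ which starts at $x$ and jumps from $y$ to $y+1$ with probability $\omega_y$, and to $y-1$ otherwise. We write $\P$ for the annealed probability, under which $X_0=0$. The potential is the two-sided random walk
\[
V_0=0,\qquad V_x-V_{x-1}=\xi_x=\log\frac{1-\omega_x}{\omega_x},
\]
and $\xi$ denotes a generic step. We ask how slowly
\[
\overline X_n=\max_{k\le n}X_k\qquad\text{and}\qquad X^*_n=\max_{k\le n}|X_k|
\]
can grow along a subsequence. These are Hirsch's problem and Chung's problem for $X$.

The walk is recurrent exactly when $V$ oscillates \cite{Sol}. It then moves on the scale $\log^2n$ if $\xi$ is bounded \cite{Sin}, and on the scale $\log^\alpha n$ if $V$ is $\alpha$-stable \cite{Sch,KTT}. Hu and Shi \cite{HS} solved both problems when $V$ admits a strong Brownian approximation. Singh \cite{Singh} solved Hirsch's problem for asymptotically stable potentials, and Chung's problem when the stable limit has jumps of both signs. He left open the completely asymmetric case, where he expected the answer to depend on the tails of $\xi$. For a transient diffusion in a drifted Brownian potential, the lower envelope was obtained by Devulder \cite{Dev}. See also \cite{HMW} for non-sharp bounds in perturbed heavy-tailed environments, and \cite{CV} for a functional law of the iterated logarithm. These works rely on specific asymptotics of the potential. Our only standing hypothesis is that the environment is random.

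\begin{hypo}
The law of $\xi$ is not a Dirac mass.
\end{hypo}

Define
\[
\tau=\inf\{k\ge1:V_k\ge0\},\qquad \nu=\inf\{k\ge1:V_k<0\},\qquad M=\max_{0\le k<\nu}V_k,
\]
and $U(v)=\E[\tau\wedge v]$ for $v>0$. If $V_x\to+\infty$ as $x\to+\infty$, then $\overline X$ is bounded. Our first theorem covers all other environments.

\begin{theo}\label{T1}
Suppose that $\liminf_{x\to+\infty}V_x=-\infty$. Let $f:(0,\infty)\to(0,\infty)$ be nondecreasing, with $f(t)/t^\rho$ nonincreasing for some $\rho\in(0,1)$. Then, almost surely,
\[
\liminf_{n\to\infty}\frac{\overline X_n}{f(n)}=
\begin{cases}0&\text{if }\ \E\,U(f(e^M))=\infty,\\ \infty&\text{if }\ \E\,U(f(e^M))<\infty.\end{cases}
\]
When $V_x\to-\infty$, the condition involving $\rho$ may be weakened to $f(t)/t\downarrow0$.
\end{theo}

This one criterion contains tests that look quite different. If $\xi$ is centered with finite variance, then $U(v)\asymp\sqrt v$ and $\P(M>h)\asymp1/h$. We obtain the integral $\int^\infty\sqrt{f(t)}\,dt/(t\log^2t)$ of \cite{HS}, now under a second moment only. The ladder estimates of \cite[Section 2.4]{Singh} give the test of \cite[Theorem 2]{Singh}. In the transient regime of \cite{KKS}, $U(v)\asymp v$ and $\P(M>h)\asymp e^{-\kappa h}$, and the integral is $\int^\infty f(t)t^{-1-\kappa}dt$.

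We turn to Chung's problem. For $h>0$, let
\[
\eta_+(h)=\inf\Big\{k\ge0:V_k-\min_{0\le i\le k}V_i\ge h\Big\},\qquad
\eta_-(h)=\inf\Big\{k\ge0:\max_{0\le i\le k}V_i-V_k\ge h\Big\}.
\]
Let $\eta(h)$ be the sum of \emph{independent} copies of $\eta_+(h)$ and $\eta_-(h)$. We call $g:[0,\infty)\to(0,\infty)$ \emph{admissible} if it is continuous, nondecreasing and unbounded, and $g(h)/h^\beta$ is nonincreasing on $[1,\infty)$ for some $\beta>0$. Put
\[
K(g)=\liminf_{n\to\infty}\frac{X_n^*}{g(\log n)},\qquad
\Sigma_g(c)=\int_1^\infty\P\big(\eta(h)\le2c\,g(h)\big)\,\frac{dg(h)}{g(h)}.
\]

\begin{theo}\label{T2}
For every admissible $g$, almost surely,
\[
K(g)=\inf\{c>0:\Sigma_g(c)=\infty\},\qquad\text{where }\inf\emptyset=\infty.
\]
\end{theo}

The next two theorems express the answer through the law of $\xi$. Let $\xi'$ be an independent copy of $\xi$ and set
\[
\zeta=\max\big(0,\min(\xi,-\xi')\big),\qquad J(g)=\E\big[g(\zeta)^2\big].
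\]
Consider first the setting of \cite{Singh}.

\begin{hypo}\label{stable}
$V_n/a(n)$ converges in law to a strictly stable variable $S$ of index $\alpha\in(0,2]$ whose density is everywhere positive.
\end{hypo}

We take $a$ continuous and strictly increasing, and write $A=a^{-1}$. Let $(S_t)$ be the stable process with $S_1=S$. If it does not have jumps of both signs, then $\alpha>1$, and up to a reflection of $\Z$ it has no negative jumps. In that case we normalize $a$ so that $\E e^{-\lambda S}=e^{\lambda^\alpha}$ for $\lambda\ge0$, and define, for large $h$,
\[
\varphi(h)=A\Big(\frac h{\log\log h}\Big)\log\log h,
\]
\[
\gamma=\inf\Big\{s>0:\int^\infty\frac{\varphi(h)\,\P(|\xi|>h)}{h(\log h)^s}\,dh<\infty\Big\}\in[0,1].
\]
The function $\varphi$ is regularly varying with index $\alpha$. We identify it with an asymptotically equivalent admissible function satisfying $d\varphi/\varphi\sim\alpha\,dh/h$, see \cite[Section 1.8]{BGT}.

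\begin{theo}\label{T3}
Under Assumption \ref{stable}, the following hold almost surely.
\begin{enumerate}
\item[(a)] Let $g$ be admissible. Suppose that $(S_t)$ has jumps of both signs and $g=O(A)$, or that it has no negative jumps and $g=o(\varphi)$. Then $K(g)=0$ if $J(g)=\infty$, and $K(g)=\infty$ otherwise.
\item[(b)] Suppose that $(S_t)$ has no negative jumps. If $J(\varphi)=\infty$, then $K(\varphi)=0$. If $J(\varphi)<\infty$, then
\[
K(\varphi)=\frac{(\alpha-1)^{\alpha-1}}{2\alpha^\alpha}\quad\text{for }1<\alpha<2,\qquad
K(\varphi)=\min\Big(\frac12,\frac1{8\gamma}\Big)\quad\text{for }\alpha=2.
\]
\end{enumerate}
\end{theo}

The first case of (a) recovers \cite[Theorem 3]{Singh}. The rest settles the case left open there. If $\E\xi=0$ and $\E\xi^2=\sigma^2<\infty$, then $\varphi(h)\sim2h^2/(\sigma^2\log\log h)$, $\gamma=0$ and $J(\varphi)<\infty$. Hence the law of Hu and Shi,
\[
\liminf_{n\to\infty}\frac{\log\log\log n}{(\log n)^2}\,X^*_n=\frac1{\sigma^2},
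\]
needs no more than a finite variance.

For symmetric laws no regular variation is required. Let
\[
G(h)=\P(|\xi|>h),\qquad Q(h)=\E\min(1,\xi^2/h^2).
\]
By L\'evy's criterion, $\xi$ is in the domain of partial attraction of the normal law if and only if $\liminf_{h\to\infty}G(h)/Q(h)=0$.

\begin{theo}\label{T4}
Suppose that $\xi$ is symmetric.
\begin{enumerate}
\item[(a)] In Theorem \ref{T1}, the liminf is $0$ if and only if
$\int^\infty\sqrt{Q(\log t)}\;d\sqrt{f(t)}=\infty$.
\item[(b)] There is an admissible $g$ with $0<K(g)<\infty$ if and only if $\xi$ is in the domain of partial attraction of the normal law. If it is not, then for every admissible $g$, $K(g)=0$ when $J(g)=\infty$ and $K(g)=\infty$ otherwise.
\end{enumerate}
\end{theo}

Part (b) is a counterpart of Kesten's theorem on the iterated logarithm for sums of i.i.d.\ variables \cite{Kes}.

In place of a scaling limit we use stationarity. A stationary subset of $\Z$ with positive density has no macroscopic gaps, a fact that lies behind the zero--one laws of Tanny \cite{Tan}, Aaronson \cite{Aar} and O'Brien \cite{OB}. For Theorem \ref{T1}, it allows us to add up the crossing times of the edges from right to left. In that order they are organized by the i.i.d.\ ladder excursions of the potential, and can be compared with the ladder times in the manner of Erickson \cite{Eri}. For Theorem \ref{T2}, it allows us to look for traps away from the origin, in independent parts of the environment.

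Section 2 contains the estimates on the potential. Section 3 transfers them to the walk. The theorems are proved in Section 4, and Section 5 gives examples and the version for diffusions. The letter $C$ denotes a finite constant which may change from line to line. It may depend on the law of $\xi$ and on parameters that have been fixed.

\section{Fluctuations of $V$}

\subsection{One ladder excursion}
In this subsection $\liminf_{x\to+\infty} V_x=-\infty$. Let $W$ be a random walk with steps distributed as $\xi$, started at $s$ under $\P_s$ and at $0$ by default. Write $\nu$ for its entrance time in $(-\infty,0)$ and $T_x$ for its entrance time in $[x,\infty)$. Put $F(x)=\P(T_x<\nu)=\P(M\ge x)$.

\begin{lemm}\label{green}
For all $s,y\ge0$ and $x>s$,
\begin{gather}
\E_s\#\{k<\nu:W_k\in[y,y+1)\}\le C(1+y),\label{g1}\\
\E_s\sum_{k<\nu}e^{-W_k}\le C,\qquad \E_s\sum_{k<T_x}e^{W_k}\le Ce^x.\label{g2}
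\end{gather}
\end{lemm}

\begin{proof}
Let $R_-$ and $R_+$ be the renewal measures of the strict descending and weak ascending ladder heights. Cut the path at its last strict minimum before time $k$ and use duality. The left side of \eqref{g1} becomes
\[
\int_{[0,s]}R_-(dz)\,R_+\big([y,y+1)-s+z\big).
\]
Both measures give bounded mass to unit intervals, and only those $z$ with $0\le s-z<y+1$ contribute. This proves \eqref{g1}, and the same argument applies to $-W$. Summing over $y$, for $W$ and then for $x-W$, gives \eqref{g2}.
\end{proof}

\begin{lemm}\label{exc}
Let $D=\sum_{0\le l\le k<\nu}e^{W_k-W_l}$. For all integers $x\ge0$ and all $t>0$,
\begin{gather}
\E\Big[\sum_{l<T_x}e^{-W_l};\,T_x<\nu\Big]\le CF(x),\label{e1}\\
\E[D\wedge t]\le C\,\E[e^M\wedge t].\label{e2}
\end{gather}
\end{lemm}

\begin{proof}
For \eqref{e1} we may assume $\P(\xi>0)>0$. Then $F(y)\le CF(y+1)$, since a fixed number of positive steps can raise the walk by $1$. Let $y<x$ be a nonnegative integer. By \eqref{g1}, the mean number of visits to $[y,y+1)$ before $\nu$ is at most $C(1+y)F(y)$. After any such visit made before $T_x$, the event $\{T_x<\nu\}$ has conditional probability at most $\P_{y+1}(T_x<\nu)$. By the Markov property at $T_{y+1}$ and monotonicity in the starting point, this is at most $F(x)/F(y+1)$. So the left side of \eqref{e1} is at most $CF(x)\sum_y(1+y)e^{-y}$.

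For \eqref{e2} we may assume $t\ge1$. Let $D_x$ be the part of the sum $D$ in which $T_x\le k<T_{x+1}$. The terms with $l<T_x$ have mean at most $Ce^xF(x)$, by the Markov property at $T_x$, \eqref{g2} and \eqref{e1}. For the terms with $l\ge T_x$, condition at time $l$ and use the second bound in \eqref{g2}. Then condition at $T_x$ and use the first. This again gives $Ce^xF(x)$. Therefore
\[
\E[D\wedge t]\le t\,\P(M>\log t)+C\sum_{0\le x\le\log t}e^xF(x)\le C\,\E[e^M\wedge t].\qedhere
\]
\end{proof}

\subsection{Valleys}
An \emph{$h$-valley} is a triple of integers $u<b<w$ with $\min(V_u,V_w)\ge V_b+h$. The following identity comes from the familiar decomposition into alternating falls and rises, as in \cite{NP}.

\begin{lemm}\label{valley}
The probability that $[0,n]$ contains an $h$-valley is $\P(\eta(h)\le n)$.
\end{lemm}

\begin{proof}
If $(u,b,w)$ is an $h$-valley in $[0,n]$, then $\eta_-(h)\le b$, and the walk restarted at $\eta_-(h)$ completes a rise of size $h$ by time $w$. Conversely, suppose that it completes such a rise at a time $w\le n$. A minimum point of $V$ on $[\eta_-(h),w]$ is then the bottom of an $h$-valley. The strong Markov property concludes the proof.
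\end{proof}

We also need to know that the barriers on the two sides of a point are rarely of nearly equal height.

\begin{lemm}\label{ties}
Let $L=\max_{[-m,0]}V$ and $R=\max_{[0,m]}V$. For $m\ge4$ and $y\ge1$,
\[
\P(|L-R|\le y)\le Cy\,m^{-1/4}.
\]
\end{lemm}

\begin{proof}
Let $k=\lfloor\sqrt m\rfloor$, $L'=\max_{[-m,-k]}V$ and $R'=\max_{[k,m]}V$. The variables $L$, $V_k$ and $R'-V_k$ are independent. The Kolmogorov--Rogozin inequality $\sup_z\P(V_k\in[z,z+1])\le Ck^{-1/2}$ \cite{Pet} thus gives $\P(|L-R'|\le y)\le Cym^{-1/4}$. The same bound holds for $|L'-R|$.

If neither of these two events occurs and $|L-R|\le y$, then $L\ne L'$ and $R\ne R'$. Hence some $x\in(-k,k)$ is the leftmost maximum point of $V$ on $[x-m+k,x+m-k]$. Two points with this property are more than $m-k$ apart. By stationarity, a given point has it with probability at most $1/(m-k)$. The remaining event therefore has probability at most $2k/(m-k)$.
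\end{proof}

\subsection{The case where $V$ is asymptotically stable}
For any law of $\xi$, a single large step gives
\begin{equation}\label{jump}
\P(\eta_\pm(h)\le n)\ge C^{-1}\min\big(1,n\P(\pm\xi>h)\big),\qquad n\ge1.
\end{equation}
Now let Assumption \ref{stable} hold. We use three classical facts \cite{BGT,Fel}. The rescaled walk converges to $(S_t)$ in the Skorokhod space. The function $A$ is regularly varying with index $\alpha$. Finally, $A(h)\P(\xi>h)$ has a finite limit, which is positive if and only if $(S_t)$ has positive jumps, and likewise for $-\xi$. Put
\[
q_j=e^{-2^j/4},\qquad \Pi_\pm(h)=\sum_{j\ge1}q_j\,\P(\pm\xi>2^{-j}h).
\]
For $\alpha>1$ and $s>0$, put
\[
\Lambda(s)=\sup_{z>0}(z-sz^\alpha)=\frac{\alpha-1}{\alpha}(\alpha s)^{-1/(\alpha-1)}.
\]

\begin{prop}\label{walls}
\begin{enumerate}
\item[(a)] If $(S_t)$ has positive jumps, then $\P(\eta_+(h)\le n)\le Cn\Pi_+(h)$ for all large $h$ and all $n$.
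\item[(b)] Suppose that $(S_t)$ has no negative jumps, and fix $s,\eps>0$. For all large $h$ and all $n\le s\varphi(h)$,
\begin{gather*}
\P\big(\eta_-(h)\le s\varphi(h)\big)\ge(\log h)^{-\Lambda(s)-\eps},\\
\P(\eta_-(h)\le n)\le(\log h)^{-\Lambda(s)+\eps}+Cn\Pi_-(h).
\end{gather*}
\end{enumerate}
The same statements hold with the signs exchanged.
\end{prop}

\begin{proof}
(a) Choose $\delta>0$ with $\P(\eta_+(h)>\delta A(h))\ge1/2$ for all large $h$. For an integer $n\le\delta A(h)$, looking at disjoint stretches of length $n$ gives
\[
\big(1-\P(\eta_+(h)\le n)\big)^{\lfloor\delta A(h)/n\rfloor}\ge\tfrac12 .
\]
Thus $\P(\eta_+(h)\le n)\le Cn/A(h)$, a bound which is trivial for larger $n$. Finally $1/A(h)\le C\Pi_+(h)$.

(b) Write $\ell=\log\log h$. For the lower bound, take $s'<s$ and an integer $k$. Consider $\lceil\ell/k\rceil$ consecutive blocks of $\lfloor s'kA(h/\ell)\rfloor$ steps. For large $h$ their total length is at most $s\varphi(h)$. Each block has sum at most $-kh/\ell$ with probability tending to $\P(S_{s'k}\le-k)$. By Cram\'er's theorem, this limit is $e^{-k(\Lambda(s')+o(1))}$ as $k\to\infty$. It suffices to take $s'$ close to $s$ and $k$ large.

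The upper bound is a truncation argument of Fuk--Nagaev type, in three steps.

\emph{Step 1.} Fix $\delta\in(0,1/4)$. Let $t_0=0$, and let $t_{i+1}$ be the first time after $t_i$ at which $V\ge V_{t_i}+\delta h$. Since $\varphi=o(A)$ by Potter's bounds, $\P(t_i\le n)\le2^{-i}$ for large $h$. If $t_i\le\eta_-(h)<t_{i+1}$, then $V_{\eta_-(h)}\le V_{t_i}-(1-\delta)h$. Hence
\begin{equation}\label{s1}
\P(\eta_-(h)\le n)\le2\,\P\Big(\min_{0\le k\le n}V_k\le-(1-\delta)h\Big).
\end{equation}

\emph{Step 2.} For fixed $B>0$, we claim that
\begin{equation}\label{s2}
\psi_B(\lambda):=\log\E e^{-\lambda\max(\xi,-B/\lambda)}\sim\frac1{A(1/\lambda)}\qquad(\lambda\downarrow0).
\end{equation}
Let $N=\lfloor A(1/\lambda)\rfloor$ and $Z_k=-\lambda\sum_{i=1}^k\max(\xi_i,-B/\lambda)$. As $N\P(\xi<-B/\lambda)\to0$, $Z_N$ converges in law to $-S$. Moreover
\[
\limsup_{\lambda\downarrow0}\P\Big(\max_{k\le N}Z_k\ge y\Big)\le\P\Big(\sup_{t\le1}(-S_t)\ge y\Big)\le e^{4^\alpha-4y}.
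\]
Choose $y$ so that the right side is smaller than $e^{-3(y+B)}$. The steps of $Z$ are at most $B$. So, for small $\lambda$ and every integer $m\ge1$, the Markov property gives
\[
\P\Big(\max_{k\le N}Z_k\ge m(y+B)\Big)\le e^{-3m(y+B)}.
\]
Thus $e^{Z_N}$ is bounded in $L^2$ and $\E e^{Z_N}\to\E e^{-S}=e$, which is \eqref{s2}. By Doob's inequality, for small $\lambda$ and all $y>0$,
\begin{equation}\label{s3}
\P\Big(\min_{0\le k\le n}V_k\le-y,\ \min_{1\le i\le n}\xi_i\ge-B/\lambda\Big)\le e^{-\lambda y+n\psi_B(\lambda)}.
\end{equation}

\emph{Step 3.} Fix $\alpha'\in(1,\alpha)$ and a small $\delta'>0$. Let $j_0$ be the largest integer with $2^{j_0}\le\delta'\ell$. By \eqref{s2} and Potter's bounds, if $\delta'$ is small enough then, for $1\le j\le j_0$,
\[
n\psi_2(2^j/h)\le2s\ell\,\frac{A(h/\ell)}{A(h/2^j)}\le C\ell\,(2^j/\ell)^{\alpha'}\le2^j/4.
\]
We split the event on the right of \eqref{s1} according to the lowest of the first $n$ steps.

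The case where this step is below $-h/4$ has probability at most $n\P(\xi<-h/4)$.

Suppose that it lies in $[-2^{1-j}h,-2^{-j}h)$ with $3\le j\le j_0$. After deleting it, we get a path which reaches $(-\infty,-h/2]$ and has no step below $-2^{1-j}h$. Sum over the position of the deleted step and apply \eqref{s3} with $\lambda=2^j/h$ and $B=2$. This case has probability at most $nq_j\P(\xi<-2^{-j}h)$.

In the remaining case, all steps are at least $-2h/(\delta'\ell)$. Let $z$ be the maximizer in the definition of $\Lambda(s)$. Then \eqref{s3} with $\lambda=z\ell/h$ and $B=2z/\delta'$ gives the bound
\[
\exp\big(-\ell\,[(1-\delta)z-sz^\alpha+o(1)]\big)=(\log h)^{-\Lambda(s)+\delta z+o(1)}.
\]
Taking $\delta$ small completes the proof.
\end{proof}

\section{Behavior of $X$}

\subsection{Quenched estimates}
We label the edge $\{y,y+1\}$ by $y$. Given $\omega$, $X$ is the walk on the network with conductances $e^{-V_y}$, and $\pi(y)=e^{-V_{y-1}}+e^{-V_y}$ is a reversible measure. For $u\le x\le w$ and $u<w$,
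\begin{equation}\label{scale}
P^x_\omega(X\text{ hits }u\text{ before }w)=\frac{\sum_{x\le y<w}e^{V_y}}{\sum_{u\le y<w}e^{V_y}}.
\end{equation}
Reversibility gives $P^x_\omega(X_k=y)\le\pi(y)/\pi(x)$. Consequently, for $x\in\{b,b+1\}$ and $u<b<w$,
\begin{equation}\label{stay}
P^x_\omega\big(X\text{ leaves }(u,w]\text{ within }t\text{ steps}\big)\le t\big(e^{V_b-V_u}+e^{V_b-V_w}\big).
\end{equation}
The mean time spent at $y$ before leaving $(-v,v)$ is at most $\pi(y)$ times the smaller of the resistances from $y$ to $-v$ and to $v$. If $[-v,v-1]$ contains no $h$-valley, this product is at most $4ve^h$. In that case
\begin{equation}\label{exit}
E^0_\omega\big[\text{exit time of }(-v,v)\big]\le8v^2e^h.
\end{equation}

We record an immediate consequence of the ergodic theorem.

\begin{lemm}\label{gap}
Let $\mathcal G$ be a stationary ergodic random subset of $\Z$ with $\P(0\in\mathcal G)>0$, and let $\eps>0$. Almost surely, for all large $n$, $\mathcal G$ meets every subinterval of $[-n,n]$ of length $\eps n$.
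\end{lemm}

\subsection{Crossing times}
In this subsection $\liminf_{x\to+\infty}V_x=-\infty$, so that $X$ hits every site to the right of its starting point. Given $\omega$, run for each $x\in\Z$ an independent copy of the walk from $x$ until it hits $x+1$, and call $\theta_x$ its duration. Under $\P$ the sequence $(\theta_x)$ is stationary and ergodic, being a factor of an i.i.d.\ sequence. Put
\[
\Theta^+(v)=\theta_0+\dots+\theta_{v-1},\qquad \Theta^-(v)=\theta_{-v+1}+\dots+\theta_0.
\]
The process $\Theta^+$ has the law of the hitting times of $1,2,\dots$ by $X$. The next lemma is the version for sums of a time reversal property proved by O'Brien \cite{OB}.

\begin{lemm}\label{reverse}
For any nondecreasing $f\ge0$, the two variables
\[
\limsup_{v\to\infty}\frac{f(\Theta^+(v))}v\qquad\text{and}\qquad\limsup_{v\to\infty}\frac{f(\Theta^-(v))}v
\]
are almost surely equal to the same constant in $[0,\infty]$.
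\end{lemm}

\begin{proof}
Suppose that the first one is smaller than $B$ with positive probability. For some $v_0$, Lemma \ref{gap} then applies to
\[
\mathcal G=\{x:f(\theta_x+\dots+\theta_{x+v-1})\le Bv\text{ for all }v\ge v_0\}.
\]
For large $v$, there is $x\in\mathcal G\cap[-(1+\eps)v,-v]$, and so
\[
f(\Theta^-(v))\le f(\theta_x+\dots+\theta_0)\le B\big((1+\eps)v+1\big).
\]
Hence the second variable is at most $B$ almost surely. The same argument works with the two roles exchanged.
\end{proof}

Let $W_k=-V_{-k}$, a random walk with steps $\xi_0,\xi_{-1},\dots$. Let $0=\nu_0<\nu_1<\cdots$ be its strict descending ladder times, and $H_j=V_{-\nu_j}$. By duality,
\begin{equation}\label{dual}
\sum_{j\ge0}\P(\nu_j=k)=\P(\tau>k).
\end{equation}
Call $(-\nu_j,-\nu_{j-1}]$ the $j$-th \emph{block}. The environments in the blocks are i.i.d. Let $\Theta_j$ be the sum of the $\theta_x$ over the $j$-th block. Then $(\Theta_j)$ is stationary and ergodic, and $\Theta_{j+1}$ is independent of $\nu_j$. Let $\Theta'_j$ be the time at which the copy of the walk started at $-\nu_{j-1}$ leaves the $j$-th block. Then $\Theta'_j\le\theta_{-\nu_{j-1}}$, and the pairs $(\nu_j-\nu_{j-1},\Theta'_j)$ are i.i.d.

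\begin{prop}\label{block}
For all $t>0$ and all integers $x\ge1$,
\[
\E[\Theta_1\wedge t]\le C\,\E[e^M\wedge t],\qquad \P(\Theta'_1\ge e^x/4)\ge C^{-1}F(x).
\]
\end{prop}

\begin{proof}
The variable $\Theta_1$ is the duration of a walk from $z=-\nu_1+1$ to $1$. By the usual formula for the Green function, the quenched mean number of crossings of the edge $y\le0$ by this walk is at most
\[
2e^{-V_y}\sum_{\max(y,z)\le y'\le0}e^{V_{y'}}.
\]
Let $N_i$ be the number of crossings of edges whose label is in the $i$-th block, so that $\Theta_1=\sum_iN_i$. Let $D^{(i)}$ be the variable $D$ of Lemma \ref{exc} for the $i$-th excursion of $W$, and put $Y=\sum_{l<\nu_1}e^{-W_l}$. We obtain
\[
E_\omega N_1\le2D^{(1)},\qquad E_\omega N_i\le2Ye^{-H_{i-1}}D^{(i)}\quad(i\ge2).
\]
For $i\ge2$, \eqref{scale} also gives $P_\omega(N_i>0)\le Ye^{-H_{i-1}}$. Therefore
\[
E_\omega[N_i\wedge t]\le2Ye^{-(H_{i-1}-H_1)}\,(D^{(i)}\wedge t).
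\]
The three random factors are independent. Moreover $\E Y<\infty$ by \eqref{g2}, and $\E e^{-H_1}<1$. Summing over $i$ gives $\E[\Theta_1\wedge t]\le C\,\E[D\wedge t]$, and \eqref{e2} yields the first bound.

For the second bound, suppose that $T_x<\nu_1$ and set $b=-T_x$, so that $V_b\le-x$. By \eqref{scale}, the walk started at $0$ reaches $b+1$ before $1$ with probability $(\sum_{l<T_x}e^{-W_l})^{-1}$. By \eqref{stay}, it then remains in the block for $\lfloor e^x/4\rfloor$ further steps with probability at least $1/2$. Jensen's inequality and \eqref{e1} conclude the proof.
\end{proof}

\subsection{Traps}
Fix $\eps\in(0,1/20)$ and $N=\lceil8/\eps\rceil$. Say that a site $x$ is \emph{$(n,h)$-trapped} if
\[
P^x_\omega\Big(|X_i-x|\le(1+\eps)\frac n2\ \text{ for all }i\le e^hn^{-3N-2}\Big)\ge1-\frac1n.
\]
Let $\mathcal E(n,h)$ be the event that $[-n,2n]$ contains at least $\eps n/4$ consecutive $(n,h)$-trapped sites. It depends only on the environment in $[-2n,3n]$.

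\begin{prop}\label{trap}
For all large $n$ and all $h>0$, $\P(\eta(h)\le n)\le C\,\P(\mathcal E(n,h))$.
\end{prop}

\begin{proof}
Put $s_j=h-3j\log n$ and $t=e^{s_N}n^{-2}$. We may assume $s_N>0$, since otherwise every site is trapped. A long valley will trap the sites near its middle. A short valley will trap sites on one side of it, with probability bounded below.

\emph{Long valleys.} Suppose that $[0,n]$ contains an $h$-valley with bottom $b$. For $0\le j\le N$, let
\[
u_j=\max\{y<b:V_y\ge V_b+s_j\},\qquad w_j=\min\{y>b:V_y\ge V_b+s_j\}.
\]
The intervals $I_j=(u_j,w_j]$ decrease with $j$ and have length at most $n$. So there is $j<N$ with $|I_j|-|I_{j+1}|\le\eps n/8$. By \eqref{scale}, the walk started in $I_{j+1}$ reaches $\{b,b+1\}$ before leaving $I_j$, except with probability $ne^{s_{j+1}-s_j}=n^{-2}$. By \eqref{stay}, it then stays in $I_j$ for $t$ steps, except with probability $2n^{-2}$.

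If $|I_N|\ge\eps n$, the sites within distance $\eps n/4$ of the midpoint of $I_j$ belong to $I_{j+1}$. They are therefore trapped, and $\mathcal E(n,h)$ holds. Otherwise, with $m=\lceil\eps n\rceil$, one of the intervals $[im,(i+2)m]$, $0\le i\le1/\eps$, contains an $s_N$-valley. By Lemma \ref{valley},
\begin{equation}\label{long}
\P(\eta(h)\le n)\le\P(\mathcal E(n,h))+(1+1/\eps)\,\P(\eta(s_N)\le2m).
\end{equation}

\emph{Short valleys.} By Lemma \ref{ties}, for large $n$ one of the events $\{L\ge R+3\log n\}$ and $\{R\ge L+3\log n\}$ has probability at least $1/3$. We treat the first case; the second is its mirror image.

On the event that $[0,2m]$ contains an $s_N$-valley, let $u\ge0$ be the largest integer such that $[u,2m]$ contains one. This valley has the form $(u,b,w)$, and by maximality $V_y<V_u$ for $u<y<b$. The event $\{u=k\}$ depends only on $\xi_{k+1},\dots,\xi_{2m}$. So, conditionally on it, with probability at least $1/3$,
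\[
\max_{[u-2m,u-m]}V\ge\max_{[u-m,u]}V+3\log n.
\]
When this happens, \eqref{scale} shows that the walk started in $(u-m,u]$ hits $b$ before $u-2m$, except with probability $3mn^{-3}\le n^{-2}$. By \eqref{stay}, it then stays in $(u,w]$ for $t$ steps, except with probability $2n^{-2}$. During this time it moves by at most $3m\le n/2$. Hence all the sites of $(u-m,u]$ are trapped, and
\[
\P(\eta(s_N)\le2m)\le3\,\P(\mathcal E(n,h)).
\]
Together with \eqref{long}, this proves the proposition.
\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{T1}}
The process $\overline X$ is the inverse of the hitting times. So $\liminf\overline X_n/f(n)$ is the reciprocal of the constant in Lemma \ref{reverse}, which we compute using $\Theta^-$. Put $\Phi=U\circ f$. Since $U$ is concave, $\Phi$ is nondecreasing and $\Phi(t)/t$ decreases to $0$.

\emph{The divergent case.} Suppose that $\E\Phi(e^M)=\infty$. By Proposition \ref{block}, $\E\Phi(\Theta'_1)=\infty$. Fix $B\ge1$ and let $\mathcal A_j=\{f(\Theta'_{j+1})>B\nu_j\}$. By independence and \eqref{dual},
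\[
\sum_{j\ge0}\P(\mathcal A_j)\ge\E\,U\big(f(\Theta'_1)/B\big)\ge\frac1B\,\E\Phi(\Theta'_1)=\infty.
\]
For $j<l$, the event $\mathcal A_l$ implies $f(\Theta'_{l+1})>B(\nu_l-\nu_{j+1})$, and the latter event is independent of $\mathcal A_j$. Thus
\[
\P(\mathcal A_j\cap\mathcal A_l)\le\P(\mathcal A_j)\,\P(\mathcal A_{l-j-1}).
\]
By the Kochen--Stone lemma \cite{KS}, infinitely many $\mathcal A_j$ occur with probability at least $1/2$. Since $\Theta^-(\nu_j+1)\ge\Theta'_{j+1}$, the constant in Lemma \ref{reverse} is at least $B$. As $B$ is arbitrary, it is infinite.

\emph{The convergent case.} Suppose that $\E\Phi(e^M)<\infty$. The least concave majorant of $\Phi$ is at most $2\Phi$. It is the sum of a constant and a positive mixture of the functions $t\mapsto t\wedge s$. Proposition \ref{block} therefore gives $\E\Phi(\Theta_1)<\infty$.

Let $p=1/\rho>1$. As $\P(\tau>k)$ is nonincreasing in $k$, we have for all $y>0$
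\[
\sum_{k\ge0}\P(\tau>k)\min\Big(1,\frac y{k+1}\Big)^p\le C\,(1+U(y)).
\]
Using \eqref{dual} and the independence of $\Theta_{j+1}$ and $\nu_j$, we get
\[
\E\sum_{j\ge0}\min\Big(1,\frac{f(\Theta_{j+1})}{\nu_j+1}\Big)^p\le C\big(1+\E\Phi(\Theta_1)\big)<\infty.
\]
So $\sum_j f(\Theta_{j+1})^p/(\nu_j+1)^p<\infty$ almost surely. The function $f^p$ is subadditive, because $f(t)^p/t$ is nonincreasing. For $\nu_j<v\le\nu_{j+1}$ it follows that
\[
\Big(\frac{f(\Theta^-(v))}v\Big)^p\le\frac1{(\nu_j+1)^p}\sum_{i\le j+1}f(\Theta_i)^p.
\]
The right side tends to $0$ by Kronecker's lemma.

Finally, suppose that $V_x\to-\infty$ and only that $f(t)/t\downarrow0$. Then $\P(\tau=\infty)>0$, so $\E f(\Theta_1)<\infty$. Since $f$ is subadditive and $\nu_v\ge v$, for every $B>0$,
\[
f(\Theta^-(v))\le f(Bv)+\sum_{i\le v}f(\Theta_i)\mathbf 1_{\{\Theta_i>B\}}.
\]
By the ergodic theorem, the constant in Lemma \ref{reverse} is at most $\E[f(\Theta_1);\Theta_1>B]$. This tends to $0$ as $B\to\infty$. \qed

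\subsection{Proof of Theorem \ref{T2}}
Fix $c>0$ and $r>1$. For large $k$, choose $h_k$ with $g(h_k)=r^k$. Admissibility implies that $k=O(\log h_k)$, and that $g(h')\sim g(h)$ whenever $h'\sim h\to\infty$. The measure $dg/g$ gives mass $\log r$ to each interval $[h_k,h_{k+1}]$.

\emph{Suppose that $\Sigma_g(c)<\infty$.} By monotonicity, $\sum_k\P(\eta(h_k)\le2cr^{k-1})<\infty$. Let $v_k=\lfloor cr^{k-1}\rfloor$. By Lemma \ref{valley} and the Borel--Cantelli lemma, $[-v_k,v_k-1]$ contains no $h_k$-valley for large $k$. Put $t_k=v_k^4e^{h_k}$. By \eqref{exit}, Markov's inequality and the Borel--Cantelli lemma, the walk leaves $(-v_k,v_k)$ by time $t_k$ for large $k$. Since $\log t_k\sim h_k$, for $t_k\le n<t_{k+1}$ we have
\[
X^*_n\ge v_k\qquad\text{and}\qquad g(\log n)\le(1+o(1))r^{k+1}.
\]
Thus $K(g)\ge cr^{-2}$. Letting $r\downarrow1$ gives $K(g)\ge c$ almost surely.

\emph{Suppose that $\Sigma_g(c)=\infty$.} With $n_k=\lceil2cr^{k+1}\rceil$, we have $\sum_k\P(\eta(h_k)\le n_k)=\infty$. The series still diverges along some arithmetic progression on which $n_k$ at least doubles at each step. Fix $\eps\in(0,1/20)$ and translate the event $\mathcal E(n_k,h_k)$ by $10n_k$. The translated event depends only on the environment in $[8n_k,13n_k]$, so along the progression these events are independent. By Proposition \ref{trap}, almost surely:
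\begin{equation}\label{io}
\begin{gathered}
\text{for infinitely many $k$, the interval $[0,13n_k]$ contains}\\
\text{at least $\eps n_k/4$ consecutive $(n_k,h_k)$-trapped sites.}
\end{gathered}
\end{equation}

Let $c'=(1+2\eps)cr$ and suppose that $\P(K(g)>c')>0$. Then there are $i_0$ and $\delta>0$ such that Lemma \ref{gap} applies to
\[
\mathcal G=\Big\{x:P^x_\omega\Big(\max_{j\le i}|X_j-x|>c'g(\log i)\text{ for all }i\ge i_0\Big)>\delta\Big\}.
\]
The time $i_k=\lfloor e^{h_k}n_k^{-3N-2}\rfloor$ satisfies $\log i_k\sim h_k$. Hence $(1+\eps)n_k/2\le c'g(\log i_k)$ for large $k$, and no $(n_k,h_k)$-trapped site belongs to $\mathcal G$. Statement \eqref{io} then contradicts Lemma \ref{gap}. So $K(g)\le c'$ almost surely. Letting $\eps\downarrow0$ and $r\downarrow1$ gives $K(g)\le c$.

Since $\Sigma_g$ is nondecreasing, the two implications prove the theorem. \qed

\subsection{Proof of Theorem \ref{T3}}
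Note that
\begin{equation}\label{J}
J(g)=g(0)^2+2\int_0^\infty g(h)^2\,\P(\xi>h)\,\P(\xi<-h)\,\frac{dg(h)}{g(h)}.
\end{equation}
In all the cases considered, $g=O(A)$, so $g(h)\P(|\xi|>h)$ is bounded. By \eqref{jump}, $J(g)=\infty$ implies $\Sigma_g(c)=\infty$ for every $c$, and thus $K(g)=0$.

From now on $J(g)<\infty$. As $g(\lambda h)\le\lambda^\beta g(h\vee1)$ for $\lambda\ge1$,
\begin{equation}\label{JJ}
\int_1^\infty g^2\,\Pi_+\Pi_-\,\frac{dg}g\le\sum_{i,j\ge1}q_iq_j\,\E\big[g(2^{i\vee j}\zeta)^2\big]<\infty.
\end{equation}

(a) Apply Proposition \ref{walls} to each of $\eta_+$ and $\eta_-$. Use its part (a) if the limit has jumps of the corresponding sign. Otherwise use its part (b), with $s$ so small that $\Lambda(s)\ge3$. For every $c$ and large $h$ we get
\[
\P\big(\eta(h)\le2cg(h)\big)\le Cg(h)^2\,\Pi_+(h)\Pi_-(h)+2(\log h)^{-2}.
\]
Since $dg/g\le\beta\,dh/h$, \eqref{JJ} gives $\Sigma_g(c)<\infty$. Thus $K(g)=\infty$.

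(b) Take $g=\varphi$, so that $dg/g\asymp dh/h$. Suppose first that $\Lambda(2c)>\gamma$ and, if $\alpha=2$, that $2\Lambda(c)>1$. For a large integer $m$ and $s_i=2ci/m$,
\[
\P\big(\eta(h)\le2c\varphi(h)\big)\le\sum_{i=1}^m\P\big(\eta_+(h)\le s_i\varphi(h)\big)\,\P\big(\eta_-(h)\le s_{m+1-i}\varphi(h)\big).
\]
The function $\Lambda$ is decreasing and convex. By Proposition \ref{walls}, the sum is at most a constant times
\[
\varphi^2\,\Pi_+\Pi_-+\varphi\,(\Pi_++\Pi_-)(\log h)^{-\Lambda(2c)+\eps}+\mathbf 1_{\{\alpha=2\}}(\log h)^{-2\Lambda(c+c/m)+2\eps}.
\]
The first term is integrable against $dh/h$ by \eqref{JJ}. So is the third, if $m$ is large and $\eps$ is small. For the second, take $\eps$ such that $s=\Lambda(2c)-\eps>\gamma$. The substitution $h\mapsto2^jh$ gives
\[
\int_3^\infty\frac{\varphi(h)\,\P(|\xi|>2^{-j}h)}{h(\log h)^s}\,dh\le Cj2^{\beta j},
\]
which is summable against $q_j$. Hence $\Sigma_\varphi(c)<\infty$.

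Conversely, \eqref{jump} and Proposition \ref{walls}(b) give, for small $\eps$ and large $h$,
\[
\P\big(\eta(h)\le2c\varphi(h)\big)\ge C^{-1}\varphi(h)\,\P(\xi>h)\,(\log h)^{-\Lambda(2c-\eps)-\eps}.
\]
Here $\P(\xi>h)$ may be replaced by $\P(|\xi|>h)$. Indeed, the two are equivalent if $\alpha<2$, and the signs can be exchanged if $\alpha=2$. So $\Sigma_\varphi(c)=\infty$ when $\Lambda(2c)<\gamma$. If $\alpha=2$, the same probability is also at least $(\log h)^{-2\Lambda(c)-2\eps}$. So $\Sigma_\varphi(c)=\infty$ when $2\Lambda(c)<1$.

It remains to identify the critical value. If $\alpha<2$, Potter's bounds give $\varphi(h)\P(\xi>h)\ge(\log\log h)^{-\alpha}$ for large $h$. Thus $\gamma=1$, and the equation $\Lambda(2c)=1$ gives $2c=(\alpha-1)^{\alpha-1}\alpha^{-\alpha}$. If $\alpha=2$, then $\Lambda(s)=1/(4s)$, and the critical value is $\min(1/2,1/(8\gamma))$. \qed

\subsection{Proof of Theorem \ref{T4}}
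For symmetric steps, $\P(\tau>n)\asymp\P(\nu>n)\asymp n^{-1/2}$ \cite[Chapter XII]{Fel}, so $U(v)\asymp\sqrt v$ for $v\ge1$. We also use Pruitt's inequalities \cite{Pru}:
\begin{equation}\label{pruitt}
\P\Big(\max_{0\le k\le n}|V_k|\ge h\Big)\le CnQ(h),\qquad
\P\Big(\max_{0\le k\le n}|V_k|\le h\Big)\le\frac C{nQ(h)}.
\end{equation}
Since $Q(h/\lambda)\le\lambda^2Q(h)$ for $\lambda\ge1$, the first gives $\P(\eta_\pm(h)\le n)\le CnQ(h)$.

(a) It suffices to show that $F(h)\asymp\sqrt{Q(h)}$ for large $h$. Take $n=\lceil B/Q(h)\rceil$ with $B$ large. By \eqref{pruitt} and symmetry, $\P(\max_{0\le k\le n}V_k\ge h)\ge1/4$. This event and $\{\nu>n\}$ are increasing in the steps, so Harris' inequality gives
\[
F(h)\ge\tfrac14\P(\nu>n)\ge C^{-1}\sqrt{Q(h)}.
\]
Now take $n=\lfloor\delta/Q(h)\rfloor$, with $\delta$ so small that $\P(\eta_+(h)\le n)\le1/2$. For $k<n$, let $\mathcal B_k$ be the event that $k$ is a strict descending ladder time of $V$ and $\eta_+(h)>k$. Both conditions are decreasing in the steps. So $\P(\mathcal B_k)\ge\P(\tau>k)/2$, by Harris' inequality and \eqref{dual}. The events ``$\mathcal B_k$ occurs and the excursion starting at $k$ has height at least $h$'' are disjoint. Hence $F(h)U(n)/2\le1$, which gives $F(h)\le C\sqrt{Q(h)}$.

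(b) Suppose first that $Q(h)\le CG(h)$ for large $h$. By \eqref{jump} and \eqref{pruitt},
\[
\P(\eta(h)\le n)\asymp\min\big(1,nG(h)\big)^2\qquad(n\ge2).
\]
If $gG$ is bounded, \eqref{J} shows that $\Sigma_g(c)$ is finite exactly when $J(g)$ is, whatever the value of $c$. If $gG$ is unbounded, there are arbitrarily large $h$ with $g(h)G(h)\ge2$. For such $h$, we have $gG\ge1$ on the preceding interval where $g$ rises from $g(h)/2$ to $g(h)$. So $\Sigma_g(c)$ and $J(g)$ are both infinite. In either case Theorem \ref{T2} gives the stated test.

Suppose now that $\liminf G/Q=0$. For $k\ge2$, choose $y_k$ with $G(y_k)\le k^{-6}Q(y_k)$, and put
\[
x_k=ky_k,\qquad n_k=\frac1{Q(x_k)\log k}.
\]
We take $y_k$ increasing so fast that $n_{k+1}\ge2n_k$. Then $G(x_k/k)\le k^{-4}Q(x_k)$. The variance $\sigma_k^2$ of $\xi\mathbf 1_{\{|\xi|\le x_k/k\}}$ therefore satisfies
\[
(1-k^{-4})\,x_k^2Q(x_k)\le\sigma_k^2\le x_k^2Q(x_k).
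\]
Define
\[
g_k(h)=n_k\min\big(1,(h/x_k)^5\big),\qquad g=1\vee\sup_kg_k.
\]
As $n_k\le Cx_k^2$, this is locally a maximum of finitely many functions, and $g$ is admissible. We show that $1/100\le K(g)\le8$.

Let $c=1/100$. With the substitution $h=x_k/\lambda$,
\[
\Sigma_g(c)\le5\sum_k\int_1^{x_k}\P\big(\eta(x_k/\lambda)\le2cn_k\lambda^{-5}\big)\,\frac{d\lambda}\lambda.
\]
For $\lambda\ge\sqrt k$, the probability is at most $C\lambda^{-6}$ by \eqref{pruitt}. For $\lambda\le\sqrt k$, truncate the steps at $x_k/k$ and apply Bernstein's maximal inequality at level $x_k/(2\lambda)$. The probability is then at most
\[
Ck^{-4}+2\exp\Big(-\min\Big(\frac{\lambda^3\log k}{32c},\frac{3k}{8\lambda}\Big)\Big)\le Ck^{-3}.
\]
The $k$-th integral is thus $O(k^{-3}\log k)$, and $\Sigma_g(c)<\infty$.

For the other bound, take $m=\lfloor\frac14\log k\rfloor$ blocks of $\lfloor4n_k/m\rfloor$ steps. The truncated sum over one block has variance asymptotic to $(x_k/m)^2$, its steps are $o(x_k/m)$, and the truncation has an effect with vanishing probability. By Lindeberg's theorem, for large $k$ each block has sum at least $x_k/m$ with probability greater than $e^{-2}$. So $\P(\eta_\pm(x_k)\le4n_k)\ge e^{-2m}\ge k^{-1/2}$, and
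\[
\P(\eta(x_k)\le8n_k)\ge1/k.
\]
Since $g(x_k)\ge n_k$, the function $g$ rises from $n_k/2$ to $n_k$ on a subinterval of $[0,x_k]$. That subinterval contributes at least $(\log2)/k$ to $\Sigma_g(8)$. These subintervals do not overlap, so $\Sigma_g(8)=\infty$. Theorem \ref{T2} completes the proof. \qed

\section{Comments}

\subsection{Examples}
Let $1<\alpha<2$, $\E\xi=0$, and suppose that
\[
\P(\xi>h)\sim h^{-\alpha},\qquad\P(\xi<-h)\sim h^{-\alpha}(\log h)^{-r},\qquad r>0.
\]
The stable limit does not depend on $r$, but the lower envelope of $X^*$ does. For $r<1$, Theorem \ref{T3}(a) gives, almost surely,
\[
\liminf_{n\to\infty}\frac{(\log\log n)^b}{(\log n)^\alpha}X^*_n=
\begin{cases}0&\text{if }b\le(1-r)/2,\\ \infty&\text{if }b>(1-r)/2.\end{cases}
\]
For $r>1$, Theorem \ref{T3}(b) gives a finite positive liminf, with the normalization $(\log n)^\alpha(\log\log\log n)^{1-\alpha}$. For $r=1$, this normalization gives a positive liminf if and only if $\alpha>3/2$.

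The constant is not universal even in the domain of attraction of the normal law. Let $\xi$ be centered and bounded below, with
\[
\P(\xi>h)\sim h^{-2}(\log h)^{r-1}\exp\big((\log h)^r\big),\qquad0<r<1.
\]
Then $\gamma=r$, so $K(\varphi)$ takes every value in $(1/8,1/2]$ as $r$ varies.

Finally, let $\xi$ be symmetric with $G(h)\sim1/\log h$. This law is outside every stable domain of attraction. By Theorem \ref{T4}, with the normalization $\log\log n/(\log\log\log n)^b$, the liminf of $\overline X_n$ is $0$ for $b\le2$ and that of $X_n^*$ is $0$ for $b\le1/2$. Each is infinite for larger $b$.

\subsection{Diffusion in a random potential}
Extend $V$ to the real line by $V_y=V_{\lfloor y\rfloor}$, and consider the diffusion with generator $\frac12e^{V_y}\frac d{dy}\big(e^{-V_y}\frac d{dy}\big)$ started at $0$. The successive distinct integers that it visits form a copy of $X$. The times between these visits are i.i.d.\ with mean $1$ under the annealed law; see \cite{Sch} and \cite[Section 5.3]{Singh}. The $n$-th visit thus occurs at time $n(1+o(1))$ almost surely. Since $f(n(1+o(1)))\sim f(n)$, and likewise for $g\circ\log$, Theorems \ref{T1}--\ref{T4} hold unchanged for the diffusion.

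\subsection{Scope of the results}
The law of the environment is unrestricted in Theorems \ref{T1} and \ref{T2}, but the test functions satisfy the stated growth conditions. Theorem \ref{T2} identifies the value of the liminf. When this value is finite and positive, it does not decide whether the critical curve itself is crossed infinitely often, a finer question which \cite{HS} answers for nearly Brownian potentials. Upper classes are not considered here.

\begin{thebibliography}{99}
\bibitem{Aar} J. Aaronson. An ergodic theorem with large normalising constants. \emph{Israel J. Math.} 38 (1981), 182--188.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CV} D. Cheliotis and B. Vir\'ag. Patterns in Sinai's walk. \emph{Ann. Probab.} 41 (2013); arXiv:1102.1716.
\bibitem{Dev} A. Devulder. Almost sure asymptotics for a diffusion process in a drifted Brownian potential. arXiv:math/0511053.
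\bibitem{Eri} K. B. Erickson. The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185 (1973), 371--381.
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed. Wiley, 1971.
\bibitem{HMW} O. Hryniv, M. V. Menshikov and A. R. Wade. Random walk in mixed random environment without uniform ellipticity. arXiv:1211.2987.
\bibitem{HS} Y. Hu and Z. Shi. The limits of Sinai's simple random walk in random environment. \emph{Ann. Probab.} 26 (1998), 1477--1521.
\bibitem{KTT} K. Kawazu, Y. Tamura and H. Tanaka. Localization of diffusion processes in one-dimensional random environment. \emph{J. Math. Soc. Japan} 44 (1992), 515--550.
\bibitem{Kes} H. Kesten. Sums of independent random variables---without moment conditions. \emph{Ann. Math. Statist.} 43 (1972), 701--732.
\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30 (1975), 145--168.
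\bibitem{KS} S. Kochen and C. Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.} 8 (1964), 248--251.
\bibitem{NP} J. Neveu and J. Pitman. Renewal property of the extrema and tree property of the excursion of a one-dimensional Brownian motion. \emph{S\'eminaire de Probabilit\'es XXIII}, Springer, 1989, 239--247.
\bibitem{OB} G. L. O'Brien. The occurrence of large values in stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 61 (1982), 347--353.
\bibitem{Pet} V. V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem{Pru} W. E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.} 9 (1981), 948--956.
\bibitem{Sch} S. Schumacher. Diffusions with random coefficients. \emph{Contemp. Math.} 41 (1985), 351--356.
\bibitem{Sin} Ya. G. Sinai. The limiting behavior of a one-dimensional random walk in a random medium. \emph{Theory Probab. Appl.} 27 (1982), 256--268.
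\bibitem{Singh} A. Singh. Limiting behavior of a diffusion in an asymptotically stable environment. arXiv:math/0505332 (2005).
\bibitem{Sol} F. Solomon. Random walks in a random environment. \emph{Ann. Probab.} 3 (1975), 1--31.
\bibitem{Tan} D. Tanny. A zero-one law for stationary sequences. \emph{Z. Wahrsch. Verw. Gebiete} 30 (1974), 139--148.
\end{thebibliography}
\end{document}
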